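\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\O{{\cal O}}
\def\LL{{\cal L}}
\def\hh{{\mathfrak h}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\prob{\hbox{\rm Prob.}}
\def\bel{\begin{equation}\label}
\def\eeq{\end{equation}}
\def\v{\par\medskip\noindent}
\def\qed{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{\bf An Exactly Solvable Two-Fluxes Model of Traffic Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a conservation law with two fluxes, selected by the gradient of the
traffic density, where $N$-shaped spikes are triggered by a Poisson process.
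For every pair of fluxes in the class considered by Bressan and Suresha, and
every constant initial density, we construct a random weak solution whose law
can be computed exactly. It differs from theirs in the way a spike is continued
after its slope reaches the threshold, and in the way waves interact.
We find the stationary average velocity of cars on a ring of any length.
On an infinite highway, the large scale limit is a scalar conservation law
whose flux is an explicit arc of a conic. The number of cars passing a point
has fluctuations of order $t^{1/3}$, and the whole fluctuation field converges
to the KPZ fixed point. These results hold at every rate of spike formation.
\end{abstract}

\section{Introduction}

In the model of Lighthill, Whitham and Richards \cite{LW,R}, the density of
cars solves $u_t+f(u)_x=0$. A uniform flow then stays uniform, while on a real
highway it often breaks into stop-and-go waves. Building on \cite{ABS1,ABS2},
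Bressan and Suresha \cite{BS} proposed to describe this instability by the
equation
\bel{eq}
u_t+\bigl[\Theta f(u)+(1-\Theta)g(u)\bigr]_x~=~0,\qquad
\Theta~=~\begin{cases}1&\hbox{if }u_x>-\delta(u),\\
0&\hbox{if }u_x<-\delta(u).\end{cases}
\eeq
Since $f>g$, an $N$-shaped spike can grow out of any point where the flux is
$f$. They let these spikes appear at random, and proved that on a ring road
the resulting process is ergodic.

The quantitative effect of the waves was left open. At mean density $u_0$, the
estimate in \cite{BS} for the average velocity is the upper bound
$f(u_0)/u_0$, which is the velocity with no waves at all. The bounds on total
variation and acceleration grow exponentially with the length of the road.
One would like to know how much flux is lost, which macroscopic law governs a
long highway filled with waves, and how the flow fluctuates around this law.
Our aim is to show that (\ref{eq}) has a family of random solutions for which
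all three questions have exact answers.

The fluxes and the threshold will satisfy
\begin{itemize}
\item[{\bf (A)}] {\it $g\in{\cal C}^2([0,\alpha])$ and $g''<0$. The flux $f$ is
concave, with $f>g$ on $]0,\alpha[\,$, while $f=g$ and $f'=g'$ at both
endpoints. Moreover $\delta(u)=1/\bigl(\tau|g''(u)|\bigr)$ for some $\tau>0$.}
\end{itemize}
This includes the setting of \cite{BS}, where $g$ is quadratic and $\delta>0$
is constant, and also the variable threshold suggested at the end of that paper.

Fix $u_0\in\,]0,\alpha[\,$ and set $q_0\doteq f(u_0)$. Through the point
$(u_0,q_0)$ pass two lines $\ell_1,\ell_2$ tangent to the graph of $g$, at
densities $w_1<u_0<w_2$. Let $\ell_0$ be the tangent to $g$ at $u_0$. We regard
these lines as affine functions, with slopes $v_1>v_0>v_2$, and set
\bel{const}
\Delta\doteq v_1-v_2,\qquad c\doteq\tau\bigl(f(u_0)-g(u_0)\bigr),\qquad
\nu\doteq\sqrt{\lambda\Delta}.
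\eeq
Here $\lambda>0$ is the intensity, per unit time and unit length, of a Poisson
process $\Pi$ in the $t$-$x$ plane. Our solutions obey the following rules.
\begin{itemize}
\item[{\bf (I)}] At a point of $\Pi$ with $t>0$, a spike is inserted if and only
if $u_x$ exists and $u_x>-\delta(u)$. It is a centered $g$-rarefaction from
$w_2$ to $w_1$, enclosed between two upward shocks.
\item[{\bf (II)}] At age $\tau$ the slope of the spike reaches the threshold.
The spike then splits into two rigid ramps, which travel with the speeds
$v_1,v_2$ of its shocks. The state $u_0$ reappears between them.
\item[{\bf (III)}] When waves overlap, the solution is given by the envelope of
their cumulative car counts, as in Newell's principle \cite{N}.
\end{itemize}

Rule (I) is that of \cite{BS}. Rules (II) and (III) concern two situations where
(\ref{eq}) has more than one solution, and there our choice is different. In
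\cite{BS} a spike switches to the flux $f$ at age $\tau$ and then decays, and a
wave that is covered by its neighbors is discarded. Here the ramps keep the
threshold slope, at which (\ref{eq}) allows any $\Theta\in[0,1]$, and a covered
wave may resurface. The results below are not claimed for the choice made in
\cite{BS}. They are as follows.

\begin{itemize}
\item On a ring of length $L$, starting from $u\equiv u_0$, the stationary
average velocity is
\bel{ring}
V_L~=~\frac{f(u_0)+\tau\nu_L\,g(u_0)}{u_0\,(1+\tau\nu_L)},\qquad
\nu_L~\doteq~\nu\,\frac{I_1\bigl(2L\sqrt{\lambda/\Delta}\bigr)}
{I_0\bigl(2L\sqrt{\lambda/\Delta}\bigr)},
\eeq
where $I_0,I_1$ are modified Bessel functions (Theorem~\ref{t:ring}).

\item Let $u^-<u_0<u^+$ be the densities where $\ell_0$ meets $\ell_1$ and
$\ell_2$. On the whole line, for initial data made of waves of the above type,
the large scale limit is the entropy solution of $u_t+F(u)_x=0$
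(Theorem~\ref{t:hydro}). For $u\in[u^-,u^+]$, the effective flux $F=F(u)$ is the
unique solution of
\bel{F}
\bigl(\ell_1(u)-F\bigr)\bigl(\ell_2(u)-F\bigr)=(\tau\nu)^2\bigl(F-\ell_0(u)\bigr)^2,
\qquad \ell_0\le F\le\min\{\ell_1,\ell_2\}.
\eeq

\item At every density in $]u^-,u^+[\,$, the fluctuations converge to the KPZ
fixed point (Theorem~\ref{t:kpz}). In particular, starting from $u\equiv u_0$,
the number ${\cal N}(T)$ of cars that pass a given point during $[0,T]$ satisfies
\bel{goe}
\frac{F(u_0)T-{\cal N}(T)}{T^{1/3}}~\longrightarrow~
\frac{c\,\nu^{1/3}}{2(1+\tau\nu)^{4/3}}\;\chi_1
\eeq
in distribution, where $\chi_1$ has the GOE Tracy--Widom law.
\end{itemize}

The obstacle to results of this kind is rule (I). Each wave suppresses new
spikes in its interior, so that the random forcing depends on the solution, and
there is no evident comparison principle. Under (II)--(III), however, every
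spike holds back the same number $c$ of cars, and the car count is organized in
equally spaced terraces. We show that a suppressed spike would then have had no
effect. This turns the problem into one about longest chains of Poisson points.

Section~\ref{s:2} constructs the process and Section~\ref{s:3} carries out this
reduction. The three main theorems are proved in
Sections~\ref{s:4}--\ref{s:6}. Section~\ref{s:7} gives explicit two-sided bounds
for the case where covered waves are discarded. Section~\ref{s:8} lists what
remains open.

Deterministic solutions of the two-fluxes traffic model are studied in
\cite{ABS2,BBP}. Traffic waves of permanent shape are familiar from second order
models \cite{FKNRS}. For the Burgers equation with a Poisson forcing independent
of the solution, stationary solutions were constructed in \cite{BCK} by means of
last passage percolation. KPZ fluctuations are known for the exclusion process
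\cite{MQR}, the simplest lattice model of traffic, and have been observed
numerically in the Nagel--Schreckenberg model \cite{GSSS}. The work closest to
ours is by Basdevant and Gerin \cite{BG}. They found the limit shape and the
one-point Tracy--Widom law for Poisson chains with gaps, by a dilation argument.
Lemma~\ref{l:dil} is their argument, extended to general initial data. We also
rely on the theorems of \cite{AD,BR,DV} for chains without gaps, which are stated
where they are used.

\section{A stochastic process with rigid waves}\label{s:2}

We use the notion of solution in \cite{BS}.

\begin{definition}
A bounded function $u$ is a {\bf weak solution} of (\ref{eq}) if
$t\mapsto u(t,\cdot)$ is continuous into ${\bf L}^1_{loc}$, and the equation holds
in distributions for some measurable $\Theta$ with values in $[0,1]$, equal to
$1$ wherever $u_x>-\delta(u)$ and to $0$ wherever $u_x<-\delta(u)$.
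\end{definition}

The density $u$ and the flux $q$ will be obtained from a Lipschitz potential $H$,
by setting
\bel{pot} u\doteq u_0+H_x,\qquad q\doteq q_0-H_t.\eeq
Then $u_t+q_x=0$, and ${\cal N}(T)=q_0T-H(T,0)+H(0,0)$ cars pass $x=0$ during
$[0,T]$. A point $z=(t,x)$ will also be described by the coordinates
$$a\doteq v_1t-x,\qquad b\doteq x-v_2t.$$
In these coordinates $\Pi$ has intensity $\mu\doteq\lambda/\Delta$, the time is
$t(z)=(a+b)/\Delta$, and
\bel{Hab}
H_a=\frac{\ell_2(u)-q}{\Delta},\qquad H_b=\frac{\ell_1(u)-q}{\Delta}.
\eeq
Let $Q\doteq\{a\ge0,\ b\ge0\}$. We write $y\le z$ if $z-y\in Q$, and we call a
function {\it monotone} if it is nondecreasing for this order. We denote by
$\gamma$ the point $(t,x)=(\tau,\tau v_0)$. Its $(a,b)$ coordinates are
$\gamma_1=\tau(v_1-v_0)>0$ and $\gamma_2=\tau(v_0-v_2)>0$. Note that
$u^-=u_0-c/\gamma_1$ and $u^+=u_0+c/\gamma_2$.

Set $\ell\doteq\min\{\ell_1,\ell_2\}$. By concavity, $g\le\ell\le f$ on
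$[w_1,w_2]$. The potential of a single spike is
\bel{S}
S(t,x)\doteq\min_{w\in[w_1,w_2]}
\Big\{(w-u_0)x+q_0t-\min\{t,\tau\}\,g(w)-(t-\tau)_+\,\ell(w)\Big\}
\eeq
for $(t,x)\in Q$. Outside $Q$ we set $S\doteq-\infty$.

\begin{lemma}\label{l:S}
On $Q$ the function $S$ is Lipschitz and monotone, and it is concave and
${\cal C}^1$ in $x$. It vanishes on $\partial Q$ and is positive in the interior.
One has $S\le c$, with equality precisely on $\gamma+Q$. In the interior of $Q$,
the density and the flux of $S$ satisfy
\bel{cases}
\begin{array}{lll}
u_x<-\delta(u),&\quad q=g(u)&\quad\hbox{if }t<\tau,\\[1mm]
u_x=-\delta(u),&\quad q=\ell(u)&\quad\hbox{if }t>\tau,\ z\notin\gamma+Q,\\[1mm]
u=u_0,&\quad q=f(u_0)&\quad\hbox{in the interior of }\gamma+Q.
\end{array}
\eeq
\end{lemma}

\noindent{\bf Proof.} The expression in (\ref{S}) is strictly convex in $w$.
Hence the minimizer is unique and equals $u=u_0+S_x$, while the flux is $g(u)$
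for $t<\tau$ and $\ell(u)$ for $t>\tau$. If $t\le\tau$, the minimizer solves
$x=tg'(u)$. If $t>\tau$, it equals $u_0$ on $\gamma+Q$, and otherwise it solves
$x=\tau g'(u)+(t-\tau)v_i$, with $i=1$ on the right of this set and $i=2$ on the
left. Outside $\gamma+Q$ we thus have
$u_x=1/\bigl(\min\{t,\tau\}\,g''(u)\bigr)$, which gives (\ref{cases}).

Since $q\le\ell(u)$, monotonicity follows from (\ref{Hab}). It is strict at
interior points with $t<\tau$. On $\partial Q$ the minimum is attained at $w_1$
or $w_2$ and equals zero. Finally, taking $w=u_0$ we get
$S\le c\min\{t/\tau,1\}$, with equality if and only if $u_0$ is the minimizer.\qed

The {\it wave} of level $n_j\in\Z$ born at $z_j$ is the function
$$\vp_j(z)\doteq c\,(n_j-1)+S(z-z_j).$$
On its cone $z_j+Q$ it takes values between $c(n_j-1)$ and $cn_j$. The upper
value is attained on its {\it plateau} $z_j+\gamma+Q$.

\begin{definition}
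A {\bf terraced datum} is a countable family of waves born at times $t\le0$,
called seeds, with the following properties.
\begin{itemize}
\item[(i)] If $(z_j,n_j)$ is a seed, so is $(z_j-\gamma,\,n_j-1)$.
\item[(ii)] On each compact subset of $\{t\ge0\}$, the function
$H^0\doteq\sup_j\vp_j$ is the maximum of finitely many seeds.
\end{itemize}
\end{definition}

By (i), each seed is the top of a {\it tower}, where the cone of each wave is the
plateau of the one below. The maximum of the waves in a tower is Lipschitz and
monotone. If the top is born at the origin and has level $n$, this maximum equals
$cn+c\min\{a/\gamma_1,\,b/\gamma_2,\,0\}$, up to an error of at most $2c$.

\begin{remark}\label{r:data}{\rm
Towers whose tops have level $0$ and are born at $(t,x)=(-2\tau,\,k\tau\Delta)$,
$k\in\Z$, give $H^0\equiv0$. This is the {\it constant datum} $u\equiv u_0$.
More generally, let $\psi$ be Lipschitz, with $u_0+\psi'$ in a compact subset of
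$]u^-,u^+[\,$. Towers whose tops are born at $(t,x)=(0,k)$, with levels
$\lfloor\psi(k)/c\rfloor$, give a terraced datum such that
$|H^0(0,\cdot)-\psi|$ is bounded by a constant independent of $\psi$. Every
density profile with values in $[u^-,u^+]$ is therefore a large scale limit of
terraced data.}
\end{remark}

Given a terraced datum, we now construct the solution. Each point $y\in\Pi$ with
$t(y)>0$ has finitely many predecessors $y'\le y$ in $\Pi\cap\{t>0\}$, so we can
proceed by induction. Let $H(y)$ be the largest value at $y$ of the seeds and of
the waves born at these predecessors. If $H(y)\in c\Z$, the point $y$ is
{\it accepted}, and a wave of level $H(y)/c+1$ is born there. Otherwise nothing
is done. We then define
\bel{H}
H(z)\doteq\max_j\vp_j(z),\qquad t(z)\ge0,
\eeq
where $j$ ranges over the seeds and the accepted points. The family of waves born
up to time $t$ is a Markov process.

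\begin{theorem}\label{t:ex}
Assume {\bf (A)}. With probability one, $H$ is Lipschitz and monotone, and
$u=u_0+H_x$ is a weak solution of (\ref{eq}) with values in $[w_1,w_2]$. For
$t>0$, the profile $u(t,\cdot)$ has locally bounded variation and only upward
jumps. A point of $\Pi\cap\{t>0\}$ is accepted if and only if $u_x$ exists there
and $u_x>-\delta(u)$.
\end{theorem}

\noindent{\bf Proof. 1.} Locally, $H^0$ is the maximum of finitely many towers.
Add the new waves in order of time. A wave born at $y$ equals $H(y)$ on the
boundary of its cone, where the previous maximum is at least $H(y)$, by
monotonicity. Hence the maximum remains Lipschitz and monotone.

\v{\bf 2.} Extend each $\vp_j(t,\cdot)$ outside its cone by its tangent lines at
the two endpoints. These have slopes $w_2-u_0$ and $w_1-u_0$, the extreme values
of $H_x$, so they stay below $H(t,\cdot)$. Thus $H(t,\cdot)$ is locally the maximum
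of finitely many concave ${\cal C}^1$ functions. It follows that $u(t,\cdot)$ has
only upward jumps, and that its variation is locally bounded, uniformly on bounded
time intervals. Since $H$ is continuous, $t\mapsto u(t,\cdot)$ is continuous into
${\bf L}^1_{loc}$.

\v{\bf 3.} Almost everywhere on $\{H=\vp_j\}$, the quantities $u,q,u_x$ coincide
with those of $\vp_j$. By (\ref{cases}) we have $q=\Theta f(u)+(1-\Theta)g(u)$,
where $\Theta$ equals $0$, $\frac{\ell-g}{f-g}(u)\in[0,1]$ and $1$ in the three
cases. After changing $\Theta$ on a null set, we conclude that $u$ is a weak
solution.

\v{\bf 4.} With probability one, no point $y\in\Pi$ lies on the boundary of the
cone or of the plateau of an earlier wave. An earlier wave then takes a value in
$c\Z$ at $y$ if and only if $y$ is interior to its plateau. If $y$ is accepted,
this applies to all earlier waves attaining the maximum at $y$. Hence
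$u(t,\cdot)\equiv u_0$ nearby.

If $y$ is not accepted, all waves attaining the maximum are ${\cal C}^2$ in $x$
near $y$, and their densities satisfy $u_x\le-\delta(u)$. If $u$ is differentiable
in $x$ at $y$, these waves have the same slope there, and $H_{xx}$ is the largest
of their second derivatives. Hence $u_x\le-\delta(u)$.\qed

\section{Reduction to longest chains}\label{s:3}

The next lemma is the reason why the model can be solved. It applies to every
Poisson point, accepted or not.

\begin{lemma}\label{l:key}
Let $y\in\Pi$, $t(y)>0$, and assume $H(y)\ge cn$ for some integer $n$. Then
$H(y+z)\ge cn+S(z)$ for all $z\in Q$. In particular, $H(y+\gamma)\ge c(n+1)$.
\end{lemma}

\noindent{\bf Proof.} If $y$ is accepted, the wave born at $y$ has level at least
$n+1$, and the claim follows. If not, then $H(y)>cn$. A wave $\vp_j$ attaining
the maximum at $y$ must then have $n_j\ge n+1$ and $z_j\le y$. Since $S$ is
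monotone,
$$H(y+z)\ge c(n_j-1)+S(y-z_j+z)\ge cn+S(z).\eqno\square$$

A {\it chain} of length $k\ge1$ from $y$ to $z$ is a sequence of points
$y_1,\dots,y_k\in\Pi$ such that
\bel{chain}
y+\gamma\le y_1,\qquad y_i+\gamma\le y_{i+1},\qquad y_k\le z.
\eeq
If $y\le z$ we also allow the empty chain. Let $M(y,z)$ be the maximal length of
a chain, or $-\infty$ if there is none. We define $\widehat M(y,z)$ in the same
way, for distinct points and with $\gamma$ replaced by $0$. Finally, set
$I(z)\doteq\{y\le z\,;\ t(y)=0\}$ and
\bel{W}
W(z)\doteq\max_{y\in I(z)}\bigl\{n(y)+M(y,z)\bigr\},\qquad
n(y)\doteq\lfloor H^0(y)/c\rfloor.
\eeq

\begin{proposition}\label{p:var}
With probability one,
\bel{var} c\,(W-1)~\le~H~\le~c\,(W+2).\eeq
For the constant datum and $n\ge1$, one has $H(z)\ge cn$ if and only if there are
points $y_1,\dots,y_n\in\Pi\cap\{t>0\}$ with $y_i+\gamma\le y_{i+1}$ and
$y_n+\gamma\le z$.
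\end{proposition}

\noindent{\bf Proof. 1.} Along a chain from $y\in I(z)$ to $z$, monotonicity and
Lemma~\ref{l:key} give $H(y_i)\ge c\,(n(y)+i-1)$. This proves the first inequality.
The same induction proves the ``if'' part of the last statement.

\v{\bf 2.} Each accepted point lies on the plateau of a wave one level lower.
Therefore a wave attaining the maximum at $z$ descends from a seed $(z_j,n_j)$
through a chain of accepted points $y_1,\dots,y_k$, with $k\ge0$, and
$H(z)\le c(n_j+k)$. Let $y$ be the point with $t=0$ on the segment from $z_j$ to
$y_1$ (to $z$, if $k=0$). Then $n(y)\ge n_j-1$ and $M(y,z)\ge k-1$. This proves
the second inequality.

For the constant datum, if $H(z)\ge cn$ then $z$ lies on the plateau of a wave of
level $n$, namely the maximizing wave or one of its ancestors. The birth points
of this wave and of its ancestors of positive level are the required points.\qed

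We now remove the gaps, following \cite{BG}. Let $\Sigma$ be a compact set, or a
line $\rho_1a+\rho_2b=\hbox{const}$ with $\rho_1,\rho_2>0$. Let
$n(\cdot):\Sigma\to\Z$ be bounded and upper semicontinuous, and set
$$W_\Sigma(z)\doteq\max_{y\in\Sigma}\bigl\{n(y)+M(y,z)\bigr\},\qquad
\widehat W_\Sigma(z)\doteq\max_{y\in\Sigma}
\bigl\{n(y)+\widehat M\bigl(y-n(y)\gamma,\,z\bigr)\bigr\}.$$

\begin{lemma}\label{l:dil}
The two families of events $\{W_\Sigma(z)\ge n\}$ and
$\{\widehat W_\Sigma(z-n\gamma)\ge n\}$, indexed by $z\in\R^2$ and by the integers
$n\ge\max_\Sigma n(\cdot)$, have the same joint law.
\end{lemma}

\noindent{\bf Proof. 1.} Let $n_*\doteq\min_\Sigma n(\cdot)$ and
$B_n\doteq\bigcup_{n(y)\ge n}\bigl(y-n(y)\gamma+Q\bigr)$. Starting from
$E_{n_*}\doteq B_{n_*}+n_*\gamma$ and $\widehat E_{n_*}\doteq B_{n_*}$, define
\begin{align*}
E_{n+1}&\doteq\bigl(B_{n+1}+(n+1)\gamma\bigr)\cup
\bigl((\Pi\cap{\rm int}(E_n+\gamma))+Q\bigr),\\
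\widehat E_{n+1}&\doteq B_{n+1}\cup\bigl((\Pi\cap{\rm int}\,\widehat E_n)+Q\bigr).
\end{align*}
Almost surely, $z\in E_n$ if and only if there is a chain of length $n-i$ from
$y-(n(y)-i)\gamma$ to $z$, for some $y\in\Sigma$ and $n_*\le i\le\min\{n,n(y)\}$.
If $n\ge n(y)$, deleting the first $n(y)-i$ points leaves a chain from $y$ to $z$.
For $n\ge\max_\Sigma n(\cdot)$ we thus have $E_n=\{W_\Sigma\ge n\}$, and similarly
$\widehat E_n=\{\widehat W_\Sigma\ge n\}$.

\v{\bf 2.} Since $B_{n+1}\subset B_n$, one has $E_{n+1}\subset E_n+\gamma\subset E_n$.
Moreover, whether $z\in E_n$ depends only on $\Pi\cap(z-Q)$. Hence the complement
of ${\rm int}\,E_n$ is a stopping set, and the points of $\Pi$ in it determine
$E_{n_*},\dots,E_n$. By the strong Markov property, conditionally on these sets the
restriction of $\Pi$ to ${\rm int}\,E_n$ is a Poisson process of intensity $\mu$.
The same is true for the sets $\widehat E_n$. Translating the first recursion by
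$-(n+1)\gamma$, we see that $(E_n-n\gamma)$ and $(\widehat E_n)$ are Markov chains
with the same initial state and the same transition probabilities.\qed

Let $h(z)$ be the maximal length of an increasing sequence of points of $\Pi$ in
$\{t>0\}\cap(z-Q)$. This is the {\it polynuclear growth} process with flat initial
data. We apply Lemma~\ref{l:dil} at the points $z-\gamma$, with
$\Sigma=\{t=-\tau\}$ and $n(\cdot)\equiv0$. By Proposition~\ref{p:var}, for the
constant datum we obtain
\bel{png}
\bigl(\{H(z)\ge cn\}\bigr)_{z,\;n\ge1}\ \stackrel{\rm law}{=}\
\bigl(\{h(z-n\gamma)\ge n\}\bigr)_{z,\;n\ge1}.
\eeq
Call $Z(s)$ the maximal length of an increasing sequence, for a Poisson process of
unit intensity on the triangle $\{a+b>0,\ a\le s/2,\ b\le s/2\}$. A rescaling of
(\ref{png}) yields
\bel{exact}
\prob\{H(t,x)\ge cn\}~=~\prob\bigl\{Z\bigl(\nu(t-n\tau)\bigr)\ge n\bigr\}.
\eeq
By a theorem of Baik and Rains \cite{BR} (see also \cite{PS}),
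\bel{BR}
s^{-1/3}\bigl(Z(s)-s\bigr)~\longrightarrow~\chi_1/2
\qquad\hbox{in distribution, as }s\to\infty.
\eeq
The limit (\ref{goe}) already follows from (\ref{exact}) and (\ref{BR}), since
$F(u_0)=q_0-c\nu/(1+\tau\nu)$.

\section{The average velocity on a ring road}\label{s:4}

In this section $\Pi$ is the $L$-periodic extension of a Poisson process on
$\R\times[0,L[\,$, and we start from the constant datum. The proofs of
Theorem~\ref{t:ex} and of (\ref{png}) apply without change on the cylinder. The
average velocity of cars at time $t$ is
$$V^{avg}(t)\doteq\frac1{u_0L}\int_0^Lq(t,x)\,dx.$$

\begin{theorem}\label{t:ring}
As $t\to\infty$, the law of $(u,q)(t,\cdot)$ converges in total variation, at an
exponential rate. With $V_L$ as in (\ref{ring}), one has almost surely
$$\lim_{T\to\infty}\frac1T\int_0^TV^{avg}(t)\,dt~=~
\lim_{t\to\infty}E\bigl[V^{avg}(t)\bigr]~=~V_L.$$
\end{theorem}

\noindent{\bf Proof. 1.} Suppose that a time interval of length $\tau+L/\Delta$
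contains no point of $\Pi$. At its end, the plateau of a wave of highest level
covers the ring, and the process restarts from the constant datum. Two solutions
started at times $-t$ and $-t'<-t$, and driven by the same points, thus agree at
time $0$ as soon as $[-t,0]$ contains such an interval. The probability that it
does not is exponentially small in $t$. This proves the convergence of the law,
and hence of $E[V^{avg}(t)]$.

\v{\bf 2.} The growth rate of $h$ on a ring is known in the literature on crystal
growth \cite{G}. We include the computation. The function $h(t,\cdot)$ has $k(t)$
unit steps moving with speed $v_1$, and as many moving with speed $v_2$. Pairs are
created at rate $\lambda\,dx$, and two steps annihilate when they meet.

Put $r\doteq\sqrt{\lambda/\Delta}$, and give the density $r^{2k}$ to every unordered
configuration with $k$ steps of each kind. This density is preserved by the free
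motion. Fix a configuration with $k$ pairs. An extra pair is created in $dx$ with
flux $\lambda r^{2k}dx$, which equals the flux $\Delta r^{2k+2}dx$ needed to feed
the configurations where this pair has just separated. Annihilations lead into the
fixed configuration with total flux $L\Delta r^{2k+2}$, which balances the loss
$\lambda Lr^{2k}$ due to creations. The measure is therefore invariant. It gives
to $k$ a weight $(rL)^{2k}/(k!)^2$, so that $k$ has mean $rL\,I_1(2rL)/I_0(2rL)$.

As in step 1, the steps regenerate after every long enough interval without points.
Hence the time average of $k(t)$ converges almost surely to this mean. Moreover
$$\frac d{dt}\int_0^Lh\,dx=k(t)\,\Delta,\qquad
\max_xh(t,x)\le\min_xh(t+L/\Delta,\,x).$$
We conclude that $h(t,x)/t\to\nu_L$ almost surely, uniformly in $x$.

\v{\bf 3.} By (\ref{png}), the ratio $H(t,x)/(ct)$ converges almost surely,
uniformly in $x$, to the solution of $\theta=\nu_L(1-\tau\theta)$. By (\ref{pot}),
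the time average of $u_0V^{avg}$ thus tends to
$q_0-c\nu_L/(1+\tau\nu_L)=u_0V_L$. Since $V^{avg}$ is bounded, its expectation
has the same limit.\qed

\section{The macroscopic limit}\label{s:5}

We return to the whole line. For $\omega\in[u^-,u^+]$, define the linear function
$\Lambda_\omega$ and, on $Q$, the function $\Gamma$ by
\bel{Lam}
c\,\Lambda_\omega(t,x)\doteq(\omega-u_0)x+\bigl(q_0-F(\omega)\bigr)t,\qquad
\Gamma\doteq\min_{\omega\in[u^-,u^+]}c\,\Lambda_\omega.
\eeq
For $\rho=(\rho_1,\rho_2)$ we write $\rho\cdot z\doteq\rho_1a+\rho_2b$.

\begin{lemma}\label{l:F}
The function $F$ is smooth, with $F''<0$, $F'(u^-)=v_1$ and $F'(u^+)=v_2$.
There is a bijection between the densities $\omega\in\,]u^-,u^+[\,$ and the
vectors $\rho$ with $\rho_1,\rho_2>0$, $\rho_1\rho_2=\mu$, such that
\bel{rho}
\Lambda_\omega(z)=\frac{\rho\cdot z}{m},\qquad m\doteq1+\rho\cdot\gamma.
\eeq
For every $z\in Q$ one has $c\,M(0,sz)/s\to\Gamma(z)$ in probability, as
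$s\to\infty$.
\end{lemma}

\noindent{\bf Proof. 1.} For a point $(\omega,q)$ inside the triangle bounded by
$\ell_0,\ell_1,\ell_2$, set
\bel{D}
D_0\doteq q-\ell_0(\omega),\qquad D_i\doteq\ell_i(\omega)-q\quad(i=1,2),\qquad
\rho\doteq\frac{(D_2,D_1)}{\tau\Delta D_0}.
\eeq
This is a projective bijection of the open triangle onto the open quadrant. By
(\ref{Hab}), the linear potential $(\omega-u_0)x+(q_0-q)t$ equals
$\tau D_0\,\rho\cdot z$. Its value at $\gamma$ is $c-\tau D_0$, hence
$\tau D_0=c/m$. Equation (\ref{F}) reads $\rho_1\rho_2=\mu$, which proves (\ref{rho}).

The graph of $F$ is thus an arc of a nondegenerate conic. The region between this
graph and $\ell_0$ corresponds to $\{\rho_1\rho_2\ge\mu\}$, so it is convex. By
(\ref{F}), the conic is tangent to $\ell_1$ and $\ell_2$ at the points where they
meet $\ell_0$. The statements about $F$ follow.

\v{\bf 2.} For $z\in Q$ one has, in probability \cite{AD},
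\bel{ulam}
\frac{\widehat M(0,sz)}s~\longrightarrow~2\sqrt{\mu ab}~=~
\inf_{\rho_1\rho_2=\mu}\rho\cdot z.
\eeq
By Lemma~\ref{l:dil}, $\prob\{M(0,sz)\ge n\}=\prob\{\widehat M(0,sz-n\gamma)\ge n\}$.
Take $n=\lceil\theta s\rceil$ with $\theta>0$, and observe that
$\rho\cdot(z-\theta\gamma)-\theta=m\bigl(\Lambda_\omega(z)-\theta\bigr)$, where
$m\ge1$. The above probability thus tends to $1$ if $c\theta<\Gamma(z)$, and to $0$
if $c\theta>\Gamma(z)$.\qed

\begin{theorem}\label{t:hydro}
Consider terraced data such that $\ve H^0_\ve(0,x/\ve)\to\psi(x)$ locally uniformly
as $\ve\to0$, where $u_0+\psi'$ takes values in $[u^-,u^+]$. Let $\bar u$ be the
entropy solution of
\bel{lwr}
\bar u_t+F(\bar u)_x=0,\qquad\bar u(0,\cdot)=u_0+\psi'.
\eeq
Then $\ve H_\ve(z/\ve)$ converges in probability, locally uniformly, to
\bel{hl}
\overline H(z)\doteq\max_{y\in I(z)}\bigl\{\psi(y)+\Gamma(z-y)\bigr\}.
\eeq
The densities $u_\ve(t/\ve,x/\ve)$ and the fluxes $q_\ve(t/\ve,x/\ve)$ converge
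weakly to $\bar u$ and $F(\bar u)$, in probability.
\end{theorem}

Here a point of the line $t=0$ is identified with its $x$ coordinate. By
Remark~\ref{r:data}, every measurable initial density with values in $[u^-,u^+]$
can occur in (\ref{lwr}).

\v{\bf Proof. 1.} Fix $z$ with $t(z)>0$. By (\ref{var}) we may replace $H_\ve$ by
$cW_\ve$. Let $y$ attain the maximum in (\ref{hl}). Using $y/\ve$ in (\ref{W}), we
obtain from Lemma~\ref{l:F} the lower bound
$\ve cW_\ve(z/\ve)\ge\overline H(z)-o(1)$, in probability.

\v{\bf 2.} Given $\eta>0$, choose finitely many points $y_i\in I(z)$ such that the
cones $y_i-\eta\gamma+Q$ cover $I(z)$. If $y\in I(z)$ lies in the $i$-th cone, then
$|y-y_i|\le\eta\tau\Delta$ and
$M(y/\ve,z/\ve)\le M\bigl((y_i-\eta\gamma)/\ve,\,z/\ve\bigr)$. Hence
$$\ve cW_\ve(z/\ve)~\le~\max_i\bigl\{\psi(y_i)+\Gamma(z-y_i+\eta\gamma)\bigr\}
+\O(\eta)+o(1)~\le~\overline H(z)+\O(\eta)+o(1).$$
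This proves convergence at each point. It is locally uniform, because the functions
$H_\ve$ have a common Lipschitz constant.

\v{\bf 3.} Since $F$ is concave and $F'$ ranges over $[v_2,v_1]$, (\ref{hl}) is the
Hopf--Lax formula for the equation $\overline H_t=q_0-F(u_0+\overline H_x)$.
Therefore $u_0+\overline H_x=\bar u$, see \cite[Chapter 3]{E}. The last statement
follows by taking derivatives in the sense of distributions.\qed

\section{Fluctuations}\label{s:6}

Fix a mean density $\omega\in\,]u^-,u^+[\,$. Let $\rho,m$ be as in (\ref{rho}), and
let $D_0,D_1,D_2$ be as in (\ref{D}), with $q=F(\omega)$. Write
$\Lambda=\Lambda_\omega$ and define
\bel{sigma}
t_*\doteq\tau\Big(2+\frac{D_0}{D_1}+\frac{D_0}{D_2}\Big),\qquad
\sigma\doteq\frac{\tau D_0}{t_*^{1/3}},\qquad
\xi\doteq\sqrt{2\sigma|F''(\omega)|}.
\eeq
Given solutions $H_N$ with terraced data, where $N\to\infty$, we consider
$$\hh_N(t,x)\doteq\frac{(H_N-c\Lambda)\bigl(z_N(t,x)\bigr)}{\sigma N^{1/3}},\qquad
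z_N(t,x)\doteq\bigl(Nt,\ F'(\omega)Nt+\xi N^{2/3}x\bigr).$$

The limit is expressed through the directed landscape $\LL(y,s;x,t)$ of \cite{DOV},
a random continuous function on $\{s<t\}$. Let $e,e'$ be the vectors with $(a,b)$
coordinates $(1/\rho_1,1/\rho_2)$ and $(-1/\rho_1,1/\rho_2)$. In the coordinates
$(\rho_1a,\rho_2b)$ the process $\Pi$ has unit intensity. By a theorem of Dauvergne
and Vir\'ag \cite[Theorem 1.7 and the following remarks]{DV}, along any sequence
$k\to\infty$ there is a coupling in which
\bel{DV}
\frac{\widehat M\bigl(kse+k^{2/3}ye',\ kte+k^{2/3}xe'\bigr)-2k(t-s)}{k^{1/3}}
~\longrightarrow~\LL(y,s;x,t)
\eeq
almost surely, uniformly on compact subsets of $\{s<t\}$.

\begin{theorem}\label{t:kpz}
Assume that $\hh_N(0,y)\le K(1+|y|)$ for some constant $K>0$. Assume also that
$\hh_N(0,\cdot)$ converges to a function $\hh_0:\R\to[-\infty,\infty[\,$, not
identically $-\infty$, in the following sense: whenever $y_N\to y$ one has
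$\limsup\hh_N(0,y_N)\le\hh_0(y)$, and for each $y$ there is such a sequence with
$\hh_N(0,y_N)\to\hh_0(y)$.

Then, for $t>0$, the finite dimensional distributions of $\hh_N$ converge to those of
\bel{fp}
\hh(t,x)\doteq\sup_{y\in\R}\bigl\{\hh_0(y)+\LL(y,0;x,t)\bigr\}.
\eeq
\end{theorem}

The process (\ref{fp}) is the KPZ fixed point with initial datum $\hh_0$, see
\cite{MQR,NQR}. To control the influence of distant data we need the following
estimate.

\begin{lemma}\label{l:tight}
Let $\omega_N\to\omega$, and let $z=z_N$ be points with $0<t(z)\le\O(N)$. Then the
positive parts of the random variables
$$N^{-1/3}\Big(\max_{y\in I(z)}\bigl\{\Lambda_{\omega_N}(y)+M(y,z)\bigr\}
-\Lambda_{\omega_N}(z)\Big)$$
form a tight sequence.
\end{lemma}

\noindent{\bf Proof.} Set $d(y)\doteq\Lambda_{\omega_N}(y-z)+CN$, with $C$ so large
that $d\ge N$ on $I(z)$. Let $P(y)$ be the maximal length of a chain from the line
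$\{d=0\}$ to $y$, and let $m_N$ correspond to $\omega_N$ in (\ref{rho}). By
Lemma~\ref{l:dil} and a rescaling of the two axes,
$$\prob\{P(y)\ge n\}=\prob\bigl\{Z\bigl(n+m_N(d(y)-n)\bigr)\ge n\bigr\}.$$
By (\ref{BR}), the variables $N^{-1/3}\bigl(P(y)-d(y)\bigr)$ are thus tight,
uniformly over all deterministic $y$ with $N\le d(y)\le CN$.

Let $y^*$ be the leftmost maximizer in the statement. It depends only on the points
of $\Pi$ with $t>0$, while the values of $P$ on $I(z)$ depend only on those with
$t\le0$. By independence, $N^{-1/3}\bigl(P(y^*)-d(y^*)\bigr)$ is tight as well.
Joining two chains we get $P(z)\ge P(y^*)+M(y^*,z)$. Therefore
$$\Lambda_{\omega_N}(y^*)+M(y^*,z)-\Lambda_{\omega_N}(z)~\le~
\bigl(P(z)-d(z)\bigr)-\bigl(P(y^*)-d(y^*)\bigr).\eqno\square$$

\v{\bf Proof of Theorem~\ref{t:kpz}. 1 (Change of coordinates).} Write
$z=T(e+2\gamma)+Xe'$. Since $\rho\cdot e=2$ and $\rho\cdot e'=0$, one has
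\bel{TX}\Lambda(z)=2T,\qquad z-\Lambda(z)\gamma=Te+Xe'.\eeq
By the proof of Lemma~\ref{l:F}, the number $\theta=\Gamma(z)/c$ is determined by
$\theta=2\sqrt{\mu(a-\theta\gamma_1)(b-\theta\gamma_2)}$, with $z-\theta\gamma\in Q$.
Expanding this identity at $X=0$, for fixed $T>0$, we find
$$\Gamma-c\Lambda=-\frac cm\,\frac{X^2}T+o(X^2).$$
On the other hand, by (\ref{Lam}) the difference $\Gamma-c\Lambda$ vanishes only on
the ray $x=F'(\omega)t$, and near this ray it equals
$-(x-F'(\omega)t)^2/\bigl(2|F''(\omega)|t\bigr)$ to leading order. Hence $e+2\gamma$
lies on this ray. By (\ref{D}) its time coordinate is $t_*$. Comparing the two
expansions, and recalling that $c/m=\tau D_0$, we get
$x-F'(\omega)t=\xi\,t_*^{2/3}X$.

Set $k\doteq N/t_*$. Then $\sigma N^{1/3}=ck^{1/3}/m$, and the point $z=z_N(t,x)$ has
coordinates $T=kt+\O(k^{2/3})$ and $X=k^{2/3}x$. If $n=\Lambda(z)+rk^{1/3}/m$, it
follows from (\ref{rho}) and (\ref{TX}) that
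\bel{shift}
z-n\gamma=k\bigl(t+o(1)\bigr)e+k^{2/3}\bigl(x+o(1)\bigr)e',\qquad
n-\rho\cdot(z-n\gamma)=rk^{1/3},
\eeq
uniformly for $t,x,r$ in bounded sets.

\v{\bf 2 (The main contribution).} Fix finitely many points $(t_i,x_i)$ with $t_i>0$,
and real numbers $r_i$. Set $z_i\doteq z_N(t_i,x_i)$ and
$n_i\doteq\lceil\Lambda(z_i)+r_ik^{1/3}/m\rceil$. By (\ref{var}), it suffices to
prove that
\bel{goal}
\prob\{W(z_i)<n_i\hbox{ for all }i\}~\longrightarrow~
\prob\{\hh(t_i,x_i)<r_i\hbox{ for all }i\}
\eeq
whenever no $r_i$ is an atom of $\hh(t_i,x_i)$. For $R$ large, consider the compact sets
$$J\doteq\{y\,;\ |y|\le R,\ \hh_N(0,y)\ge-R\},\qquad
\Sigma\doteq\{z_N(0,y)\,;\ y\in J\},$$
with the levels $n(\cdot)$ defined in (\ref{W}). For $N$ large, $\Sigma$ is nonempty
and contained in each $I(z_i)$, and each $n_i$ exceeds all these levels. By
Lemma~\ref{l:dil}, the events $\{W_\Sigma(z_i)\ge n_i\}$ have the same joint law as
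the events $\{\widehat W_\Sigma(z_i-n_i\gamma)\ge n_i\}$.

We apply (\ref{shift}) at the points $z_i$, where $r=r_i+o(1)$, and at the points of
$\Sigma$, where $r=\hh_N(0,y)+o(1)$. The term $2k(t-s)$ in (\ref{DV}) is the increment
of $\rho\cdot z$ between the two endpoints. In the coupling (\ref{DV}), the latter
events therefore take the form
$$Y_i\ge r_i+o(1),\qquad
Y_i\doteq\max_{y\in J}\bigl\{\hh_N(0,y)+\LL(y,0;x_i,t_i)\bigr\},$$
where $o(1)\to0$ almost surely. By the assumption on the data,
\bel{sand}
\hh^R(t_i,x_i)~\le~\liminf_{N\to\infty}Y_i~\le~\limsup_{N\to\infty}Y_i~\le~\hh(t_i,x_i).
\eeq
Here $\hh^R$ is the supremum in (\ref{fp}) restricted to $|y|<R$, $\hh_0(y)>-R$. It
increases to $\hh$ as $R\to\infty$.

\v{\bf 3 (The remaining data).} For $y\notin J$ one has
$\hh_N(0,y)\le K-R+(K+1)|y|$. Set $\omega_\pm\doteq\omega\pm(K+1)\sigma/(\xi N^{1/3})$.
On the line $t=0$, outside $\Sigma$, we thus have
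$$n(\cdot)~\le~\max\{\Lambda_{\omega_+},\Lambda_{\omega_-}\}+(K-R)\,k^{1/3}/m.$$
A Taylor expansion of $F$ in (\ref{Lam}) gives
$\Lambda_{\omega_\pm}(z_i)=\Lambda(z_i)+\O(N^{1/3})$, with a constant independent of
$R$. By Lemma~\ref{l:tight},
$$\lim_{R\to\infty}\ \limsup_{N\to\infty}\
\prob\bigl\{n(y)+M(y,z_i)\ge n_i\hbox{ for some }y\in I(z_i)\setminus\Sigma\bigr\}=0.$$
Together with (\ref{sand}), this proves (\ref{goal}).\qed

\begin{remark}{\rm
Suppose that $H^0(0,x)-(\omega-u_0)x$ is bounded. Applying the theorem to translates
of this datum, we have $\hh_0\equiv0$. In this case $\hh(1,0)$ has the law of
$2^{-2/3}\chi_1$, by \cite{J}. Hence
$$T^{-1/3}\bigl(F(\omega)T-{\cal N}(T)\bigr)~\longrightarrow~2^{-2/3}\sigma\chi_1$$
in distribution. For $\omega=u_0$ one finds $\sigma^3=c^3\nu/\bigl(2(1+\tau\nu)^4\bigr)$,
in agreement with (\ref{goe}). If the datum is a single tower, which describes a
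queue of mean density $u^+$ released into traffic of mean density $u^-$, then
$\hh(t,x)=\LL(0,0;x,t)$, and $\hh(1,0)$ has the GUE Tracy--Widom law.}
\end{remark}

\section{The case of merging shocks}\label{s:7}

Under rule (III), a wave of age less than $\tau$ can be covered by its neighbors and
later reappear. In \cite{BS}, when the two shocks bounding a wave meet, they are
merged and the wave is lost. We now estimate the effect of any such removal.

Start from the constant datum on the whole line. Assign to each accepted point $y$ a
random time in $]t(y),\infty]$, after which its wave is dropped from the maximum in
(\ref{H}). As before, a point $y$ is accepted if $H(y)\in c\Z$. We call $H$ a
{\it pruned solution} if it is continuous. It is then locally a continuous selection
among finitely many monotone Lipschitz functions, hence it is monotone.

\begin{theorem}
Every pruned solution satisfies, for $n\ge1$,
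\bel{two}
\prob\bigl\{Z\bigl(\nu(t-3n\tau)\bigr)\ge n\bigr\}~\le~\prob\{H(t,x)\ge cn\}~\le~
\prob\bigl\{Z\bigl(\nu(t-n\tau)\bigr)\ge n\bigr\}.
\eeq
Hence, as $T\to\infty$, the loss of flux $q_0-{\cal N}(T)/T$ lies between
$c\nu/(1+3\tau\nu)$ and $c\nu/(1+\tau\nu)$, up to an error that vanishes in probability.
Moreover, if $\lambda\to0$ and $t\to\infty$ in such a way that $\nu t\to\infty$ and
$\tau\nu(\nu t)^{2/3}\to0$, then
$(\nu t)^{-1/3}\bigl(H(t,x)/c-\nu t\bigr)\to\chi_1/2$ in distribution.
\end{theorem}

\noindent{\bf Proof. 1.} Step 2 in the proof of Proposition~\ref{p:var} remains valid.
This gives the upper bound in (\ref{two}).

\v{\bf 2.} Let $\zeta$ be the vector with $a=b=\tau\Delta$. We claim that, if
$y\in\Pi$, $t(y)>0$ and $H(y)\ge cn$ with $n\ge0$, then
$H(y+\zeta+\gamma)\ge c(n+1)$.

Either $H(y)>cn$ or $y$ is accepted. In both cases, by monotonicity, $H>cn$ in the
interior of $y+Q$. Set $y'\doteq y+\zeta$. We may assume $H(y')<c(n+1)$. A wave $\vp_j$
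attaining the maximum at $y'$ then has level $n+1$. Since $H(z_j)=cn$, the point $z_j$
is not interior to $y+Q$. One of the $(a,b)$ coordinates of $y'-z_j\in Q$ is therefore
at least $\tau\Delta$, and so $t(y')\ge t(z_j)+\tau$. The segment from $z_j+\gamma$ to
$y'+\gamma$ thus contains a point $y''$ with $t(y'')=t(y')$. At this time $\vp_j$ is
still present, and $y''$ lies on its plateau. Hence
$H(y'+\gamma)\ge H(y'')\ge c(n+1)$, proving the claim.

\v{\bf 3.} By induction, the ``if'' part of Proposition~\ref{p:var} holds with $\gamma$
replaced by $\gamma+\zeta$, whose time coordinate is $3\tau$. Lemma~\ref{l:dil} applies
to this gap as well, and yields the lower bound in (\ref{two}). The remaining
statements follow from (\ref{two}) and (\ref{BR}).\qed

\section{Concluding remarks}\label{s:8}

The function $f$ enters our formulas only through the value $f(u_0)$. If $f$ is the
triangular flux formed by the tangents to $g$ at $0$ and $\alpha$, and $u_0$ is its
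vertex, then $\ell=f$. In this case rule (II) is simply the switch from $g$ to $f$ used
in \cite{BS}. In general, the effective flux $F$ depends on the density $u_0$ of the
plateaus, so that the road keeps a memory of the uniform flow from which the waves
originated.

Two problems remain open.
\begin{itemize}
\item If $f$ is strictly concave and spikes are continued as in \cite{BS}, new spikes
are also born on the sloping parts of old ones. Their heights are no longer multiples
of $c$, and the proof of Lemma~\ref{l:key} breaks down. We have not been able to prove
that this process has a macroscopic limit. For pruned solutions, too, we only have the
bounds (\ref{two}).
\item Some restriction on the initial data in Theorem~\ref{t:hydro} is necessary. A
periodic sawtooth with slope $-\delta(u)$ and values in $]w_1,u_0[\,$ can travel rigidly
with speed $v_1$. It never triggers a spike, and at mean density $\omega>u^-$ its mean
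flux is $\ell_1(\omega)>F(\omega)$. It would be interesting to determine all data whose
macroscopic evolution is governed by $F$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AD} D.\,Aldous and P.\,Diaconis, Hammersley's interacting particle process and
longest increasing subsequences. {\it Probab. Theory Related Fields} {\bf 103} (1995),
199--213.

\bibitem{ABS1} D.\,Amadori, A.\,Bressan and W.\,Shen, Conservation laws with discontinuous
gradient-dependent flux: the stable case. {\it Math. Models Methods Appl. Sci.} {\bf 35}
(2025), 1421--1469.

\bibitem{ABS2} D.\,Amadori, A.\,Bressan and W.\,Shen, Conservation laws with discontinuous
gradient-dependent flux: the unstable case. {\it Comm. Math. Sci.} {\bf 24} (2026),
1971--1997.

\bibitem{BR} J.\,Baik and E.\,M.\,Rains, The asymptotics of monotone subsequences of
involutions. {\it Duke Math. J.} {\bf 109} (2001), 205--281.

\bibitem{BCK} Y.\,Bakhtin, E.\,Cator and K.\,Khanin, Space-time stationary solutions for
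the Burgers equation. {\it J. Amer. Math. Soc.} {\bf 27} (2014), 193--238.

\bibitem{BG} A.-L.\,Basdevant and L.\,Gerin, Longest increasing paths with gaps.
{\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 16} (2019); arXiv:1805.09136.

\bibitem{BBP} R.\,Bianchini, M.\,Briani and B.\,Piccoli, Conservation laws with
discontinuous flux: a first application to traffic flow. arXiv:2608.30859.

\bibitem{BS} A.\,Bressan and S.\,Kanale Suresha, A two-fluxes stochastic model of traffic
waves. arXiv:2607.19106.

\bibitem{DOV} D.\,Dauvergne, J.\,Ortmann and B.\,Vir\'ag, The directed landscape.
{\it Acta Math.} {\bf 229} (2022), 201--285.

\bibitem{DV} D.\,Dauvergne and B.\,Vir\'ag, The scaling limit of the longest increasing
subsequence. arXiv:2104.08210.

\bibitem{GSSS} J.\,de Gier, A.\,Schadschneider, J.\,Schmidt and G.\,M.\,Sch\"utz,
Kardar-Parisi-Zhang universality of the Nagel-Schreckenberg model. {\it Phys. Rev. E}
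{\bf 100} (2019), 052111.

\bibitem{E} L.\,C.\,Evans, {\it Partial Differential Equations}. Second edition. American
Mathematical Society, Providence, 2010.

\bibitem{FKNRS} M.\,R.\,Flynn, A.\,R.\,Kasimov, J.-C.\,Nave, R.\,R.\,Rosales and
B.\,Seibold, Self-sustained nonlinear waves in traffic flow. {\it Phys. Rev. E} {\bf 79}
(2009), 056113.

\bibitem{G} N.\,Goldenfeld, Kinetics of a model for nucleation-controlled polymer crystal
growth. {\it J. Phys. A} {\bf 17} (1984), 2807--2821.

\bibitem{J} K.\,Johansson, Discrete polynuclear growth and determinantal processes.
{\it Comm. Math. Phys.} {\bf 242} (2003), 277--329.

\bibitem{LW} M.\,Lighthill and G.\,Whitham, On kinematic waves. II. A theory of traffic
flow on long crowded roads. {\it Proc. Roy. Soc. London Ser. A} {\bf 229} (1955), 317--345.

\bibitem{MQR} K.\,Matetski, J.\,Quastel and D.\,Remenik, The KPZ fixed point.
{\it Acta Math.} {\bf 227} (2021), 115--203.

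\bibitem{N} G.\,F.\,Newell, A simplified theory of kinematic waves in highway traffic.
I. General theory. {\it Transportation Res. Part B} {\bf 27} (1993), 281--287.

\bibitem{NQR} M.\,Nica, J.\,Quastel and D.\,Remenik, One-sided reflected Brownian motions
and the KPZ fixed point. {\it Forum Math. Sigma} {\bf 8} (2020), e63.

\bibitem{PS} M.\,Pr\"ahofer and H.\,Spohn, Universal distributions for growth processes in
$1+1$ dimensions and random matrices. {\it Phys. Rev. Lett.} {\bf 84} (2000), 4882--4885.

\bibitem{R} P.\,I.\,Richards, Shock waves on the highway. {\it Oper. Res.} {\bf 4} (1956),
42--51.

\end{thebibliography}
\end{document}
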